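\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\snk}{\mathrm{snk}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\meet}{\mathrm{meet}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{DAG Covers for General Graphs: The Limits of Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t,g,\mu)$-DAG cover represents the distances of a weighted digraph, up to stretch $t$, by $g$ acyclic digraphs that use $\mu$ new edges. Steiner points make such covers much stronger. With them, two DAGs of near-linear size are exact for bounded treewidth (Bhore et al.), and every $m$-edge digraph with polynomial weights has a cover of stretch $1+o(1)$ and total size $m^{1+o(1)}$ (Haeupler, Jiang, and Saranurak).

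We prove that exact distances admit no such reduction to DAGs. There are a constant $\delta>0$ and $n$-vertex graphs of maximum degree $3$ for which every exact cover has total size $\Omega(n^{1+\delta})$, whatever the number of DAGs and however Steiner points are used. The graphs are undirected and have polynomially bounded integer weights. For stretch $1+\eps$ the bound is $\Omega(n\cdot\min\{n,1/\eps\}^{\delta})$.

We also show that for all constants $t$ and $g$, a Steiner $(t,g,\mu)$-DAG cover may need $\mu\ge m\cdot n^{\Omega(1/(tg))}$. This answers a question of Bhore et al., and the dependence of the exponent on $g$ is optimal for each $t>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The distances of an undirected graph can be approximated by a small collection of trees~\cite{TZ05}, and many algorithms exploit this by working on the trees instead. For directed graphs, Assadi, Hoppenworth, and Wein~\cite{AHW25} proposed to let directed acyclic graphs (DAGs) take the place of trees. Their \emph{DAG covers} live on the vertex set of the input graph and may contain a limited number of new edges. Following an improvement by Filtser~\cite{Fil26}, $O(\log n)$ DAGs with $\tilde O(m)$ new edges are known to give stretch $\tilde O(\log n)$. Stretch $1$ can require $\Omega(n^{1/6})$ DAGs on this edge budget~\cite{AHW25}.

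Two recent papers show that new \emph{vertices} change the picture. Bhore, Chang, Conroy, Filtser, Oh, Wein, and Zheng~\cite{BCC26} introduced Steiner DAG covers. They proved that two DAGs of near-linear size give stretch $1$ for bounded treewidth and stretch $1+\eps$ for planar digraphs. Haeupler, Jiang, and Saranurak~\cite{HJS26} showed that every digraph with polynomial integer weights has a \emph{DAG projection} with $m^{1+o(1)}$ edges and stretch $1+1/\polylog(n)$. This is a single DAG in which a vertex may have many copies. It transfers results on approximate distances from DAGs to all digraphs, and has been applied in this way to hopsets and distance preservers~\cite{HJS26,BDH26}.

\subsection{Our Setting: Steiner DAG Covers for General Graphs}

The lower bound of~\cite{AHW25} does not survive Steiner points. Its hard paths cross each strongly connected component in a single hop, so two copies of every vertex accommodate all of them. It was therefore conceivable that the guarantees for bounded treewidth hold for every digraph. An exact cover of almost-linear size would be especially useful, as it would extend the reduction of~\cite{HJS26} to exact problems.

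\begin{quote}
\emph{Given unrestricted Steiner points, can DAGs of almost-linear total size represent the distances of every digraph exactly? If constant stretch is allowed, do constantly many DAGs suffice?}
\end{quote}

We show that the answer to both questions is no, by a polynomial margin.

\subsection{Our Results}

\begin{definition}[DAG cover \cite{AHW25,BCC26}]
A \emph{Steiner $(t,g,\mu)$-DAG cover} of a weighted digraph $G$ consists of DAGs $D_1,\dots,D_g$ with nonnegative weights, each containing $V(G)$ among its vertices, such that
\[ d_G(u,v)\le \min_i d_{D_i}(u,v)\le t\cdot d_G(u,v)\qquad\text{for all }u,v\in V(G), \]
and at most $\mu$ edges of $\bigcup_iE(D_i)$ lie outside $E(G)$. The cover is \emph{non-Steiner} if every $D_i$ has vertex set $V(G)$.
\end{definition}

The DAGs have at most $g(m+\mu)$ edges in total. Table~\ref{tab} places our two theorems among the known bounds.

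\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|l|l|}
\hline
 & Steiner & Stretch & DAGs & New edges & Source\\ \hline
Upper & no & $\tilde O(\log n)$ & $O(\log n)$ & $\tilde O(m)$ & \cite{AHW25,Fil26}\\
bounds & yes & $1+1/\polylog(n)$ & $O(\log n)$ & $m^{1+o(1)}$ & \cite{HJS26}, App.~\ref{app}\\
 & yes & $1+1/\polylog(n)$ & fixed $g\ge2$ & $m\cdot n^{O(1/g)}$ & \cite{HJS26}, App.~\ref{app}\\
 & yes & $1$ & $O(\log n)$ & $\tilde O((nm)^{2/3})$ & sampling, App.~\ref{app}\\ \hline
Lower & no & $1$ & $\Omega(n^{1/6})$ & $\tilde O(m)$ & \cite{AHW25}\\
bounds & yes & $1$ & \multicolumn{2}{l|}{$g(m+\mu)=\Omega(m^{1+\delta})$} & Theorem~\ref{thm:exact}\\
 & yes & fixed $t$ & fixed $g$ & $m\cdot n^{\Omega(1/(tg))}$ & Theorem~\ref{thm:few}\\ \hline
\end{tabular}
\caption{DAG covers of general digraphs with polynomial integer weights and $m\ge n$ edges.}\label{tab}
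\end{table}

\paragraph*{Exact distances.}
Our main result, Theorem~\ref{thm:exact}, gives $n$-vertex undirected graphs of maximum degree $3$ on which every Steiner $(1+\eps,g,\mu)$-DAG cover satisfies
\[ g\cdot(n+\mu)=\Omega\big(n\cdot\min\{n,1/\eps\}^{\delta}\big). \]
The same bound holds for the size of a DAG projection. Thus the theorem of~\cite{HJS26} has no exact version, and the overhead of any such reduction must grow polynomially with $1/\eps$. The absolute constant $\delta>0$ that we obtain is very small, and we do not determine the optimal exponent.

\paragraph*{Few DAGs.}
Bhore et al.~\cite[Section 6]{BCC26} point out that no lower bound excludes $(t,g,\tilde O(m))$-DAG covers with $t$ and $g$ constant. Theorem~\ref{thm:few} excludes them, even with Steiner points. Together with Appendix~\ref{app}, it shows that for each fixed $t>1$ the optimal overhead $\mu/m$ with $g\ge2$ DAGs is $n^{\Theta(1/g)}$.

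\paragraph*{Proof overview.}
Suppose first that every DAG edge is a copy of an input edge. Listing the edges in topological order gives a word that contains every unique shortest path as a subsequence. We build a \emph{skeleton} graph for which all such words are long. The construction is recursive, and each level doubles the number of copies that an average edge of the bottom level needs. For a polynomial bound, a level must also increase the size by only a constant factor. We therefore place copies of the previous level on an outer graph of constant size. The path through the outer graph is encoded in one digit of a ``velocity'', and quadratic edge lengths force a shortest path to keep its velocity.

An arbitrary DAG need not resemble the input graph. It can skip long subpaths, and it can assemble an edge weight from unrelated pieces. To control it, we replace each bottom-level edge by a layer of a Cayley graph and perturb the weights at random. The group forces a small DAG to follow most paths one layer at a time. Each perturbation can then be read from an interval of the topological order, and a counting argument shows that an interval of $k$ edges reveals only $O(k)$ of them. Writing down what the dyadic intervals reveal gives a word as above, which is longer than the DAG by only a logarithmic factor.

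\subsection{Related Work}

\paragraph*{Steiner shortcuts.}
Steiner points also defeat the classical lower bounds for shortcut sets~\cite{BFG25}. Bernstein, Fleischmann, Haeupler, Hoppenworth, and Saranurak~\cite{BFH26} overcame this with polynomial \emph{test functions}, which let them identify each Steiner point with an original vertex. Our Lemma~\ref{lem:group} adapts their construction and their common-vertex argument to a group, using Hesse's alternation of two kinds of steps~\cite{Hes03}. We use their idea of labeling Steiner points in both theorems. Their hard digraphs are acyclic, and their bounds concern depth. Here the depth is unrestricted.

\paragraph*{Sources of other ideas.}
Strict convexity is a standard way to make shortest paths unique~\cite{CE06,BH23}. Cyclic gadgets are inserted into unique path systems in~\cite{AHW25}, and nested path systems appear in~\cite{ABP18}. Selecting a route by the digits of one parameter is reminiscent of lower bounds for parametric shortest paths~\cite{Car83,MS01}. Our accounting over intervals is in the spirit of the information transfer method~\cite{PD06}.

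\paragraph*{Non-adaptive shortest paths.}
Eppstein~\cite{Epp23} and Hu and Kozma~\cite{HK24} bound the length of relaxation sequences that are fixed before the weights are known. A sequence of $r$ relaxations unrolls into a DAG with $O(n+r)$ edges. Hence Theorem~\ref{thm:exact} gives a polynomially superlinear bound when the weights are known, auxiliary variables are allowed, and only the source is unknown. In circuit terms, the distance matrix of a sparse graph may have no $(\min,+)$-linear circuit of almost-linear size.

\section{Preliminaries}

Logarithms are binary, and $\tilde O$ suppresses polylogarithmic factors. We view an undirected edge as two opposite arcs. A \emph{factor} of a word is a subsequence of consecutive letters.

\paragraph*{Acyclic emulators.}
An \emph{acyclic emulator} of $G$ is a DAG $D$ with nonnegative weights and the following properties. Each $v\in V(G)$ has its own node $\src(v)$ of in-degree $0$ and its own node $\snk(v)$ of out-degree $0$. For all $u,v$ we have $d_D(\src(u),\snk(v))\ge d_G(u,v)$. It has \emph{stretch} $t$ if the left side is always at most $t\cdot d_G(u,v)$. Its \emph{size} $|D|$ is its number of edges.

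Given a Steiner $(t,g,\mu)$-DAG cover, take the disjoint union of its DAGs and join $\src(v)$ and $\snk(v)$ to all copies of $v$ with weight $0$. This is an acyclic emulator of stretch $t$ and size at most $g(m+\mu+2n)$. The same step turns a DAG projection into an acyclic emulator of comparable size.

\paragraph*{Mixing.}
Let $J$ be the $N\times N$ matrix with all entries $1/N$. A doubly stochastic matrix $M$ is \emph{$\lambda$-mixing} if $\|M-J\|\le\lambda$ in the spectral norm. Multiplying by doubly stochastic matrices preserves this property. Let $P_Y$ be the coordinate projection onto a set $Y$. If $Y$ and $Y'$ have density at most $\eta$, then writing $M=J+(M-J)$ gives
\begin{equation}\label{eq:mix}
\|P_YMP_{Y'}\|\le\eta+\lambda .
\end{equation}

Permutations $\pi_1,\dots,\pi_\Delta$ of a set $X$ define a multigraph with an arc $z\to\pi_k(z)$ for each $z$ and $k$. A vertex is \emph{$r$-treelike} if, ignoring directions, its ball of radius $r$ induces a tree (in particular, with no loops or parallel edges).

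\begin{lemma}\label{lem:random}
\begin{enumerate}
\item[(a)] Let $M$ be the average of $\Delta$ independent random $N\times N$ permutation matrices, with $\mathbb{E}M=J$. Then $M$ is $\lambda$-mixing except with probability $2Ne^{-\lambda^2\Delta/32}$.
\item[(b)] For $\Delta$ independent uniform permutations of $X$, a given vertex is $r$-treelike except with probability $2(2\Delta)^{2r+4}/|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix Hoeffding inequality~\cite[Theorem 1.3]{Tro12} implies that $\Delta$ independent, centered, symmetric $N'\times N'$ matrices of norm at most $2$ have a sum whose largest eigenvalue is at least $s$ with probability at most $N'e^{-s^2/(32\Delta)}$. For (a), apply this to the matrices $\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$, where $Y$ is a permutation matrix minus its mean.

For (b), expose the arcs touching the ball by breadth-first search. There are fewer than $s=(2\Delta)^{r+2}$ of them, and each leads to a previously seen vertex with probability at most $s/(|X|-s)$. The claim follows if $|X|\ge2s$, and is vacuous otherwise.
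\end{proof}

\section{Exact Steiner DAG Covers}\label{sec:exact}

The goal of this section is our main theorem. For $\eps=0$, read $1/\eps$ as $\infty$.

\begin{theorem}\label{thm:exact}
There is a constant $\delta>0$ such that for every $n$ and $\eps\in[0,1]$, some $n$-vertex undirected graph of maximum degree $3$, with positive integer weights $n^{O(1)}$, has the following property. Every acyclic emulator of stretch $1+\eps$ has size $\Omega(n\cdot\min\{n,1/\eps\}^\delta)$. Consequently, every Steiner $(1+\eps,g,\mu)$-DAG cover satisfies
\[ g\cdot(n+\mu)=\Omega\big(n\cdot\min\{n,1/\eps\}^\delta\big).\]
\end{theorem}

\subsection{Two ingredients}

A \emph{skeleton} over a finite group $\Gamma$ is a loopless undirected multigraph $H$ with positive integer lengths $|e|$, in which each edge has a designated forward direction. A set $\Sigma$ of its edges is \emph{special}, and each special edge is either \emph{odd} or \emph{even}. Every other edge $e$ carries a \emph{voltage} $\rho(e)\in\Gamma$.

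Fix $u,u'\in\Gamma$. For a forward path $P$ and $\gamma\in\Gamma$, the \emph{trace} of $(P,\gamma)$ is the following word over $\Sigma\times\Gamma$. Walk along $P$, updating $\gamma$. At a non-special edge $e$, replace $\gamma$ by $\rho(e)\gamma$. At a special edge $e$, write the letter $(e,\gamma)$, and then replace $\gamma$ by $\gamma u$ if $e$ is odd and by $\gamma u'$ if $e$ is even. The \emph{inner trace} omits the first and last letters.

\begin{lemma}[Skeleton]\label{lem:skeleton}
For every $C_0\ge1$ there is an integer $c\ge2$ with the following property. Let $h$ be sufficiently large, $Q=c^{4h}$, and $|\Gamma|\le Q^{C_0}$. Then there are a skeleton $H$ over $\Gamma$ with at most $Q^3$ edges, a set $\cP$ of at most $Q^3$ forward paths called \emph{routes}, and an even number $4\le L\le Q$ such that:
\begin{enumerate}
\item[(a)] Every route is the unique shortest walk between its ends. It has exactly $L$ special edges, and the $i$-th one has the parity of $i$. All edges and routes have length at most $Q^5$.
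\item[(b)] For all $u,u'\in\Gamma$, a word that contains as subsequences the inner traces of at least half of the pairs in $\cP\times\Gamma$ has length at least $2^h|\Sigma||\Gamma|/36$.
\end{enumerate}
\end{lemma}

Given $U,U'\subseteq\Gamma$, a \emph{$\Gamma$-walk} is a sequence $R=(R_0,\dots,R_L)$ whose $i$-th step $R_{i-1}^{-1}R_i$ lies in $U$ for odd $i$ and in $U'$ for even $i$. It is \emph{straight} if all its odd steps are equal and all its even steps are equal. Let $\meet(R,R')=\{i:R_i=R'_i\}$.

\begin{lemma}[Rigid walks, after \cite{BFH26}]\label{lem:group}
There is an absolute constant $C$ such that for every large $q$, some group $\Gamma$ of order at most $q^C$ has subsets $U,U'$ of size $q$ that satisfy the following for all $2\le L\le q^{1/10}$.
\begin{enumerate}
\item[(a)] Let $R,R'$ be straight. Suppose there are $\Gamma$-walks $T$ from $R_0$ to $R'_L$ and $T'$ from $R'_0$ to $R_L$. Then $\meet(R,R')$ is a nonempty interval, and $T=(R_0,\dots,R_i,R'_{i+1},\dots,R'_L)$ for each $i$ in it.
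\item[(b)] If the members of a family of straight walks meet pairwise, they all meet at one index.
\item[(c)] Two straight walks that meet at two indices differing by at least $2$ are equal.
\end{enumerate}
\end{lemma}

These lemmas are proved in Sections~\ref{sec:skeleton} and~\ref{sec:group}.

\subsection{The hard graph}

Take $c$ from Lemma~\ref{lem:skeleton} with $C_0=10C$. For large $h$, put $Q=c^{4h}$ and $q=Q^{10}$. Take $\Gamma,U,U'$ from Lemma~\ref{lem:group}, and then $H,\cP,L$ from Lemma~\ref{lem:skeleton}.

The undirected multigraph $G_h$ has vertex set $V(H)\times\Gamma$. For each edge $e$ of $H$, going forward from $x$ to $x'$, and each $\gamma\in\Gamma$, we add the following edges \emph{over} $e$.
\begin{itemize}
\item If $e$ is not special, join $(x,\gamma)$ to $(x',\rho(e)\gamma)$.
\item If $e$ is special, join $(x,\gamma)$ to $(x',\gamma u)$ for all $u\in U$ if $e$ is odd, and for all $u\in U'$ if $e$ is even. These edges are \emph{marked}.
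\end{itemize}
Let $m$ be the number of edges. Since $|E(H)|\le Q^3\le q$,
\begin{equation}\label{eq:m}
Q^{10}\le m\le 2q|\Sigma||\Gamma|,\qquad m\le Q^3q|\Gamma|,\qquad \log m=\Theta(h).
\end{equation}
Put $K=m^{66}$ and $\xi=m^3$. An edge over $e$ has weight $K|e|$. A marked edge $f$ receives in addition a \emph{perturbation} $\omega(f)\in\{30\xi j:1\le j\le m^{60}\}$. Note that $\omega(f)\le m^{64}$.

We choose the perturbations to be incompressible. A \emph{$k$-sketch} consists of a digraph on $\{1,\dots,2k\}$ with $k$ edges of integer weights in $[0,m^{68}]$, and a list of $2k$ integers in $[-m^{68},m^{68}]$. Its \emph{values} are the signed sums of at most seven terms, each a finite distance in the digraph or a listed integer. It \emph{explains} a marked edge $f$ if one of its values is within $10\xi$ of $\omega(f)$.

\begin{lemma}\label{lem:sketch}
There is a choice of $\omega$ for which, for all $1\le k\le m^2$, every $k$-sketch explains fewer than $8k$ marked edges.
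\end{lemma}
\begin{proof}
Choose the perturbations independently and uniformly. There are at most $m^{209k}$ $k$-sketches, and each has at most $(13k^2)^7\le m^{29}$ values. A value is within $10\xi$ of at most one multiple of $30\xi$. So a fixed sketch explains each marked edge independently, with probability at most $m^{-31}$. The failure probability is at most $\sum_{k\ge1} m^{209k}\cdot m^{8k}\cdot m^{-248k}<1$.
\end{proof}

Fix such an $\omega$.

\subsection{From an arbitrary DAG to a word}

\begin{lemma}\label{lem:main}
Let $D$ be an acyclic emulator of $G_h$ with integer weights that overestimates each distance of size at most $m^{67}$ by at most $\xi$. Then $|D|=\Omega(2^hm/h)$.
\end{lemma}
\begin{proof}
As $Q\ge2^h$, we may assume $|D|\le Qm\le m^2$.

\paragraph*{Lifts and images.}
Let $P$ be a route from $x$ to $x'$, and let $R$ be a $\Gamma$-walk. The \emph{lift} of $R$ starts at $(x,R_0)$, runs over $P$, and uses the $i$-th step of $R$ at the $i$-th special edge. Voltages act on the left and steps act on the right. Hence, after $i$ special edges, the group coordinate is $\rho R_i$, where $\rho$ depends only on the position in $P$. In particular, the last vertex of the lift and $R_L$ determine each other, and the $i$-th marked edge depends only on $R_{i-1}$ and $R_i$.

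Let $\omega_R(i)$ be the sum of the first $i$ perturbations on the lift. The lift has weight $K|P|+\omega_R(L)\le m^{67}$. By Lemma~\ref{lem:skeleton}(a), every walk from $\{x\}\times\Gamma$ to $\{x'\}\times\Gamma$ has weight at least $K|P|$, and it is a lift if its weight is below $K|P|+K$.

For each $P$ and each straight $R$, fix a shortest path in $D$ between the source and the sink that represent the ends of the lift. Call it the \emph{image} of $R$. Its weight is at most $K|P|+\omega_R(L)+\xi$. Delete all edges that lie on no image, so that the remaining weights are at most $m^{68}$. Identify the remaining edges with the numbers $1,\dots,E$, in an order that increases along every path.

\paragraph*{Labels and offsets.}
Fix $P$; the labels and offsets defined here depend on it. Suppose the images of $R$ and $R'$ share a node $z$. Exchanging their suffixes at $z$ gives two paths of total weight at most
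\[2K|P|+2Lm^{64}+2\xi<2K|P|+K.\]
Since $D$ never underestimates, both corresponding distances in $G_h$ are below $K|P|+K$, and so both are attained by lifts. Thus Lemma~\ref{lem:group}(a) applies to $R$ and $R'$.

By Lemma~\ref{lem:group}(b), all straight walks whose images contain $z$ meet at one index, which we call $\lab(z)$. We may take the label to be $0$ at sources and $L$ at sinks. By Lemma~\ref{lem:group}(c),
\begin{equation}\label{eq:jump}
\text{two nodes whose labels differ by at least $2$ lie on the image of at most one $R$.}
\end{equation}

Let $i=\lab(z)$, and let $\alpha_R(z)$ be the weight of the image of $R$ up to $z$, minus $\omega_R(i)$. Consider the path that follows the image of $R$ to $z$ and continues along the image of $R'$. Lemma~\ref{lem:group}(a) identifies the distance between its ends in $G_h$, so its weight is at least
\[K|P|+\omega_R(i)+\omega_{R'}(L)-\omega_{R'}(i).\]
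Subtracting the weight of the image of $R'$ gives $\alpha_R(z)-\alpha_{R'}(z)\ge-\xi$. Let the \emph{offset} $\alpha(z)$ be any one of the numbers $\alpha_R(z)$. Then, whenever $y$ precedes $z$ on the image of $R$,
\begin{equation}\label{eq:offset}
\Big|\,d_D(y,z)+\alpha(y)-\alpha(z)-\big(\omega_R(\lab(z))-\omega_R(\lab(y))\big)\Big|\le2\xi .
\end{equation}

Say that $R$ \emph{jumps} if the label changes by at least $2$ along some edge of its image. By~\eqref{eq:jump}, at most $E$ straight walks jump. If $R$ does not jump, let $f_i$ be the edge on which its image first reaches label $i$. Then $f_1<\dots<f_L$, and $f_i$ leads from label $i-1$ to label $i$.

\paragraph*{Windows.}
For each $j\ge0$ and each multiple $a$ of $2^j$ in $[1,E]$, the \emph{window} with \emph{center} $a$ and scale $j$ is the edge set $I=[a-2^{j+2},a+2^{j+2}]\cap[1,E]$. It has at most $9\cdot2^j$ edges, so
\begin{equation}\label{eq:windows}
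\sum_I|I|\le9E(1+\log E).
\end{equation}
Let $R$ be a straight walk that does not jump, and let $1<i<L$. The real interval
\[\Big(\tfrac{f_{i-1}+f_i}{2},\ \tfrac{f_i+f_{i+1}}{2}\Big]\]
has length in $[2^j,2^{j+1})$ for some $j\ge0$, and so contains a multiple $a$ of $2^j$. Let $I_i(R)$ be the window with this center and scale. It contains every edge from $f_{i-1}$ to $f_{i+1}$. The centers of $I_2(R),\dots,I_{L-1}(R)$ are strictly increasing.

\paragraph*{Storing few offsets.}
By~\eqref{eq:offset}, the $i$-th perturbation is determined by $f_i$ and the offsets of its ends. We cannot store all offsets in a window, because each route has its own. We show that a small sample is enough.

Fix $P$ and a window $I$. Two nodes with equal labels are \emph{linked} if they are the ends of a subpath of an image, possibly trivial, whose edges all lie in $I$. Such a subpath is a shortest path in the digraph $D[I]$ formed by $I$. By~\eqref{eq:offset}, the offsets of linked nodes differ by plus or minus a distance in $D[I]$, up to error $2\xi$.

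For a labeled node $z$ of $D[I]$, let $N(z)$ be the set of nodes linked to it. Call $z$ \emph{rich} if at least $Q^3$ edges of $I$ have an end in $N(z)$. Choose a maximal family of rich nodes whose sets $N(z)$ are pairwise disjoint. It has at most $2|I|/Q^3$ members. For every rich node $z$, the set $N(z)$ meets that of a member. So, up to error $4\xi$, the offset of $z$ is a signed sum of a member's offset and two distances in $D[I]$.

Form an $|I|$-sketch from $D[I]$ and the offsets of these members, over all of the at most $Q^3$ routes, padding the list with zeros. Let $S(I)$ be the set of marked edges that it explains. By Lemma~\ref{lem:sketch}, $|S(I)|<8|I|$.

Call $(P,R)$ \emph{good} if $R$ does not jump and, for all $1<i<L$, both ends of $f_i$ are rich in $I_i(R)$. For a good pair, apply~\eqref{eq:offset} to the ends of $f_i$ and substitute for their offsets. This expresses the $i$-th perturbation, up to error $10\xi$, by five distances and two stored offsets. Therefore
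\begin{equation}\label{eq:explained}
\text{the $i$-th marked edge of the lift belongs to $S(I_i(R))$ for all $1<i<L$.}
\end{equation}

Almost all pairs are good. Indeed, fix $P$ and $I$, and count the walks $R$ for which, for some $i$, we have $I=I_i(R)$ and the head of $f_i$ is not rich. There are at most $|I|$ choices for $f_i$. The tail of $f_{i+1}$ is linked to the head of $f_i$, which leaves fewer than $Q^3$ choices for $f_{i+1}$. These two edges determine $R$ by~\eqref{eq:jump}. Tails are handled in the same way, using $f_{i-1}$. There are $q^2|\Gamma|$ straight walks, so by~\eqref{eq:m} and~\eqref{eq:windows} the fraction that are not good is at most
\[\frac{E+2Q^3\sum_I|I|}{q^2|\Gamma|}=O\Big(\frac{Q^7\log m}{q}\Big)=o(1).\]

\paragraph*{The word.}
Sort the windows by center and concatenate the sets $S(I)$ into a word $w$ of length $O(E\log m)$. By~\eqref{eq:explained}, for each good pair, the marked edges of the lift other than the first and last form a subsequence of $w$.

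Choose $u\in U$ and $u'\in U'$ uniformly. Keep only the letters of $w$ that lie over an odd edge and use $u$, or lie over an even edge and use $u'$. Each letter survives with probability $1/q$. By Markov's inequality, for some $u,u'$ at most $2|w|/q$ letters survive and at least half of the pairs $(P,R)$ with steps $u,u'$ are good. Rename the surviving edge over $e$ that starts at group coordinate $\gamma$ as $(e,\gamma)$. The marked edges of the lift of such an $R$ then spell the trace of $(P,R_0)$. Lemma~\ref{lem:skeleton}(b) gives $2|w|/q\ge2^h|\Sigma||\Gamma|/36$. By~\eqref{eq:m}, $E=\Omega(2^hm/h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Multiply the weights of $G_h$ by $2m$. Replace each vertex by a path of unit edges, with one node for each incident edge. The result $G'_h$ is a simple graph with $2m$ vertices and maximum degree at most $3$. Between fixed representatives of the old vertices,
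\[d_{G_h}\le d_{G'_h}/(2m)\le d_{G_h}+1.\]
Suppose $\eps\le m^{-68}$, and take an acyclic emulator of $G'_h$ of stretch $1+\eps$ and size at most $m^2$. Divide its weights by $2m$ and round them up. Distances of $G_h$ up to $m^{67}$ are now overestimated by at most $2+m^2\le\xi$. By Lemma~\ref{lem:main}, every acyclic emulator of $G'_h$ of stretch $1+\eps$ therefore has size $\Omega(2^hm/h)$.

Let $s=\min\{n,1/\eps\}$. If $s$ is below a constant, the theorem holds because each source needs an edge. Otherwise, by~\eqref{eq:m}, we can choose $h=\Theta(\log s)$ with $2m\le n$ and $\eps\le m^{-68}$. Take $\lfloor n/(2m)\rfloor$ disjoint copies of $G'_h$ and pad with isolated vertices. No edge of an emulator lies on source--sink paths of two different copies, since it would connect these copies. Hence the lower bounds add up, to $\Omega(n2^h/h)=\Omega(ns^\delta)$ for a constant $\delta>0$.
\end{proof}

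\section{The Skeleton}\label{sec:skeleton}

We now prove Lemma~\ref{lem:skeleton}. Put $\beta=1+\frac1{200(C_0+1)}$. Let $\ell$ be a multiple of $4$ that is sufficiently large in terms of $\beta$. Fix a set $X$ and constants
\[|X|=\ell^{7\ell},\qquad\Delta=\ell^3,\qquad B=\ell^{11\ell},\qquad c=|X|B=\ell^{18\ell}.\]

\paragraph*{The outer graph.}
Choose permutations $\pi_1,\dots,\pi_\Delta$ of $X$ and functions $r_1,\dots,r_\Delta:X\to\Z_B$ so that
\begin{itemize}
\item at least half of the vertices of $X$ are $\ell$-treelike, and
\item the step $(z,b)\mapsto(\pi_k(z),b+r_k(z))$ on $X\times\Z_B$, with $k$ uniform, is $\ell^{-1/2}$-mixing.
\end{itemize}
By Lemma~\ref{lem:random}, a uniformly random choice works with positive probability.

An \emph{itinerary} is a tuple $\tau=(z_1;k_1,\dots,k_{\ell-1})$ in which $z_1$ is $\ell$-treelike. It visits the vertices $z_{i+1}=\pi_{k_i}(z_i)$. Even when directions are ignored, it is the only walk from $z_1$ to $z_\ell$ with at most $\ell-1$ edges. Let $r(\tau)=\sum_{i<\ell}r_{k_i}(z_i)$. Give the itineraries distinct \emph{codes} $p(\tau)$, which are positive multiples of $\ell^2$ not exceeding $\ell^{10\ell+2}$.

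\paragraph*{The voltages.}
Choose $\rho_0,\dots,\rho_{Q-1}\in\Gamma$ so that the step $(x,\gamma)\mapsto(x+v,\rho_v\gamma)$ on $\Z_Q\times\Gamma$, with $v$ uniform, is $Q^{-1/3}$-mixing. Since $|\Gamma|\le Q^{C_0}$ and $Q$ is large, random elements work by Lemma~\ref{lem:random}(a), as in~\cite{AR94}.

\subsection{Construction}

Let $W_j=Q(B/4)^j$ and $N_j=BW_j$. The graph $H_j$ has \emph{ports} $\pin(x)$ and $\pout(x)$ for $x\in\Z_{N_j}$. Its other vertices form $B$ identical \emph{blocks}, indexed by $\Z_B$. It has a set $V_j\subseteq[0,N_j/(4\ell))$ of integer \emph{velocities}, and for each $x\in\Z_{N_j}$ and $v\in V_j$ it has one \emph{route} $(x,v)$ from $\pin(x)$ to $\pout(x+v)$. Edges are listed in their forward direction, and unspecified voltages are the identity.

\paragraph*{Level $0$.}
Let $V_0=[0,Q)$. Block $b$ has vertices $s_x$ for $0\le x<Q$ and $s'_y$ for $0\le y<2Q$, and these edges:
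\begin{itemize}
\item an even special edge from $\pin(bQ+x)$ to $s_x$, of length $N_0^2$;
\item for each $v\in V_0$, an edge from $s_x$ to $s'_{x+v}$, of length $N_0^2+v^2$ and voltage $\rho_v$;
\item an odd special edge from $s'_y$ to $\pout(bQ+y)$, of length $N_0^2$.
\end{itemize}
The routes are the forward paths with three edges.

\paragraph*{Level $j+1$.}
Write $W=W_{j+1}=N_j/4$ and $\Lambda=4\ell^2N_j^2$. Block $b$ contains, for each $z\in X$, a copy of $H_j$ with all lengths multiplied by $\ell$. Denote its ports by $\pin_z$ and $\pout_z$. For all $z$, $k$ and $y\in\Z_{N_j}$, add a \emph{link} of length $\Lambda$ from $\pout_z(y)$ to $\pin_{\pi_k(z)}(y+r_k(z)W_j)$. For each itinerary $\tau$, with code $p$, add \emph{gates}
\begin{align*}
\pin\big((b-p)W+x\big)&\to\pin_{z_1}(x)&&\text{of length }N_{j+1}^2+2p^2W^2-4pWx,&&0\le x<W,\\
\pout_{z_\ell}\big(y+r(\tau)W_j\big)&\to\pout\big((b+p)W+y\big)&&\text{of length }N_{j+1}^2+2p^2W^2+4pWy,&&0\le y<2W.
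\end{align*}
All gates have length in $[N_{j+1}^2,2N_{j+1}^2]$.

A route is specified by $b$, $\tau$, $x\in[0,W)$ and $v\in V_j$. It enters block $b$ by the gate for $(\tau,x)$. It follows $\tau$ along links, crossing each of the $\ell$ copies by a route of velocity $v$. It leaves by the gate for $(\tau,y)$ with $y=x+\ell v$. Its velocity is
\[v'=2p(\tau)W+\ell v<N_{j+1}/(4\ell).\]
Since $\ell v<W$, the number $v'$ determines $\tau$ and $v$, and the starting port then determines $b$ and $x$. So there is exactly one route for each input port and velocity.

\subsection{Routes are unique shortest paths}

Let $A_0=3N_0^2$ and $A_{j+1}=2N_{j+1}^2+\ell^2A_j+(\ell-1)\Lambda$. By induction $A_j\le3N_j^2$. For $x\in\Z_{N_j}$, let $\|x\|$ be the least absolute value of an integer that represents $x$.

\begin{lemma}\label{lem:unique}
Every walk in $H_j$ from $\pin(x)$ to $\pout(y)$ has length at least $A_j+\|y-x\|^2$. Equality holds precisely for the routes.
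\end{lemma}
\begin{proof}
In $H_0$, a walk with three edges is a route and has the stated length. Any other walk has at least five edges and is too long.

Consider a walk in $H_{j+1}$. It uses an even number of gates, and four gates already cost more than $A_{j+1}+N_{j+1}^2/4$. So suppose that it enters a block by a gate with parameters $(p,x)$ and leaves by a gate with parameters $(p',y)$. Its displacement is congruent to $\zeta=(p+p')W+y-x$. Expanding $\zeta^2$ shows that the two gates have total length
\[2N_{j+1}^2+\zeta^2-(y-x)^2+\Psi,\qquad\text{where }\ \Psi=(p'-p)^2W^2+2(p'-p)W(x+y).\]
Let $\Phi$ be the length of the walk between the gates. It suffices to prove
\begin{equation}\label{eq:inner}
\Phi+\Psi\ge\ell^2A_j+(\ell-1)\Lambda+(y-x)^2,
\end{equation}
with equality precisely for routes. (For a route, $\zeta=v'=\|v'\|$.) As $|y-x|<N_j/2$, the right side of~\eqref{eq:inner} is less than $\ell\Lambda=64\ell^3W^2$.

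If $p\ne p'$, then $|p-p'|\ge\ell^2$ and $x+y<3W$ give $\Psi\ge\ell^2(\ell^2-6)W^2\ge\ell\Lambda$. So let $p=p'$. Then $\Psi=0$, and both gates belong to one itinerary $\tau$. If the walk uses at least $\ell$ links, then $\Phi\ge\ell\Lambda$.

Otherwise its links follow $\tau$, and it crosses $\ell$ copies of $H_j$, each from an input to an output. Let $v_1,\dots,v_\ell$ be the displacements of these crossings, represented with least absolute value. Their sum is congruent to $y-x$ modulo $N_j$, so $|\sum_iv_i|\ge|y-x|$. By induction and the Cauchy--Schwarz inequality,
\[\Phi-(\ell-1)\Lambda\ \ge\ \ell\sum_i(A_j+v_i^2)\ \ge\ \ell^2A_j+\Big(\sum_iv_i\Big)^2\ \ge\ \ell^2A_j+(y-x)^2.\]
Equality holds if and only if all crossings are routes of the same velocity.
\end{proof}

\subsection{Routes have no short supersequence}

Fix $u,u'\in\Gamma$. Adding $W_j$ to every port and $1$ to every block index is an automorphism of $H_j$. It preserves voltages and maps the route $(x,v)$ to $(x+W_j,v)$. We use it to identify the special edges of each block with a single set $\Sigma_j$. Then
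\[\Sigma_{j+1}=(X\times\Z_B)\times\Sigma_j,\qquad|\Sigma_j|=3Qc^j.\]
We call the $c$ elements of $X\times\Z_B$ \emph{cells}; a cell names one block of one copy of $H_j$.

A route passes through only one block. Its trace from $\gamma$, read over $\Sigma_j\times\Gamma$, depends only on its \emph{shape} $(x\bmod W_j,v,\gamma)$. For a word $w$ over $\Sigma_j\times\Gamma$, let $F_j(w)$ be the fraction of shapes whose trace is a subsequence of $w$.

\begin{lemma}\label{lem:word}
Let $S_j=2^j|\Sigma_j||\Gamma|/6$. Then $F_j(w)\le(|w|/S_j)^\beta$ for every word $w$.
\end{lemma}

The exponent $\beta>1$ drives the induction. It says that many short words serve fewer shapes, in total, than the bound allows for their concatenation.

\begin{proof}
For $j=0$, put $\eta=|w|/(Q|\Gamma|)$. We may assume $Q^{-C_0-1}\le\eta\le1$. The trace of $(x,v,\gamma)$ has two letters: the edge at $s_x$ paired with $\gamma$, and the edge at $s'_{x+v}$ paired with $\rho_v\gamma u'$. If both occur in $w$, then $(x,\gamma)$ and $(x+v\bmod Q,\rho_v\gamma)$ lie in two fixed subsets of $\Z_Q\times\Gamma$ of density at most $\eta$. By~\eqref{eq:mix},
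\[F_0(w)\le\eta(\eta+Q^{-1/3})\le2\eta^\beta\le(|w|/S_0)^\beta.\]

\paragraph*{A random shape of level $j+1$.}
Such a shape is given by an itinerary $\tau$, a number $x\in[0,W_{j+1})$, a velocity $v\in V_j$, and $\gamma$. Write $x=bW_j+x_0$ with $0\le b<B/4$ and $0\le x_0<W_j$. Its trace is a concatenation of $\ell$ \emph{visits}. Visit $i$ is the trace of a level-$j$ shape $\sigma_i$, written in a cell $\kappa_i$, where
\[\sigma_i=\big(x_0+(i-1)v\bmod W_j,\ v,\ \gamma_i\big),\qquad
\kappa_i=\Big(z_i,\ b+\sum_{a<i}r_{k_a}(z_a)+b_i\Big).\]
Here $b_i$ is the block of the route $(x_0+(i-1)v,v)$ of $H_j$, and $\gamma_i$ is the group element at the start of visit $i$. The voltages on a route depend only on its velocity, so $\gamma_i$ is the image of $\gamma$ under a bijection that depends only on $i$ and $v$. Thus $\sigma_1$ determines every $b_i$, and each map $\sigma_1\mapsto\sigma_i$ is a bijection.

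Choose $\sigma_1$, $(z_1,b)\in X\times\Z_B$, and $k_1,\dots,k_{\ell-1}$ independently and uniformly, and define a word $T$ by the same formulas. With probability at least $1/8$, the vertex $z_1$ is $\ell$-treelike and $b<B/4$. Conditioned on this event, $T$ is the trace of a uniform shape. Hence
\[F_{j+1}(w)\le8\Pr[T\text{ is a subsequence of }w].\]
Conditioned on $\sigma_1$, the cells $\kappa_1,\dots,\kappa_\ell$ form a Markov chain with uniform marginals and $\ell^{-1/2}$-mixing transitions. In particular, each pair $(\kappa_i,\sigma_i)$ is uniform.

We may assume $|w|\ge\ell$. Let $w_\kappa$ consist of the letters of $w$ in cell $\kappa$, and put
\[\nu=|w|/c,\qquad\theta=\nu/\sqrt\ell,\qquad\Theta=(\nu/S_j)^\beta.\]
Whenever $T$ is a subsequence of $w$, fix an embedding. Visit $i$ is \emph{short} if it is embedded within a factor of $w_{\kappa_i}$ of length at most $\theta$, and \emph{long} otherwise.

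\paragraph*{Case 1: at least half of the visits are short.}
Then $\theta\ge1$. Consider the factors of $w_\kappa$ of length $2\lfloor\theta\rfloor$ that start every $\lfloor\theta\rfloor$ letters, truncated at the end of the word. Their total length is at most $2|w_\kappa|$, and every short visit to $\kappa$ lies within one of them. Apply the induction hypothesis to each, and average over $\kappa$. For each $i$, the probability that $T$ embeds with visit $i$ short is at most
\[2\nu(2\theta)^{\beta-1}/S_j^\beta\le4\ell^{-(\beta-1)/2}\,\Theta.\]
By Markov's inequality, Case 1 has probability at most $8\ell^{-(\beta-1)/2}\Theta$.

\paragraph*{Case 2: more than half of the visits are long.}
Cut $w$ into $\ell/4$ segments of length at most $5|w|/\ell$. Let $Y_s$ be the set of cells that have more than $\theta$ letters in segment $s$. Its density is at most $5/\sqrt\ell$.

Fewer than $\ell/4$ visits cross a cut. So there are indices $i_1<\dots<i_{\ell/4}$ and segments $s_1\le\dots\le s_{\ell/4}$ with $\kappa_{i_a}\in Y_{s_a}$ for all $a$. There are at most $4^\ell$ such patterns. Moreover, $\kappa_1\in Z_1$ and $\kappa_\ell\in Z_\ell$, where $Z_i$ is the set of cells $\kappa$ for which the trace of $\sigma_i$ is a subsequence of $w_\kappa$.

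Fix a pattern and $\sigma_1$, which also fixes $Z_1$ and $Z_\ell$. The probability of all these memberships is
\[\tfrac1c\,\mathbf 1_{Z_1}^T\,M_0\,P_{Y_{s_1}}M_1P_{Y_{s_2}}\cdots P_{Y_{s_{\ell/4}}}\,M_{\ell/4}\,\mathbf 1_{Z_\ell}.\]
Here every $M_a$ is doubly stochastic, and all except possibly the first and last are $\ell^{-1/2}$-mixing. By~\eqref{eq:mix}, this is at most
\[\big(6/\sqrt\ell\big)^{\ell/4-1}\cdot\frac{|Z_1|+|Z_\ell|}{2c}.\]
Both $\sigma_1$ and $\sigma_\ell$ are uniform, so the last fraction has expectation
\[\frac1c\sum_\kappa F_j(w_\kappa)\le\frac1c\Big(\frac{|w|}{S_j}\Big)^\beta=c^{\beta-1}\Theta\le\ell^{0.09\ell}\,\Theta.\]
Hence Case 2 has probability at most $4^\ell(6/\sqrt\ell)^{\ell/4-1}\ell^{0.09\ell}\Theta=\ell^{-0.035\ell+o(\ell)}\Theta$.

\medskip
For $\ell$ large in terms of $\beta$ alone, each case has probability at most $\Theta/64$. As $S_{j+1}=2cS_j$ and $\beta\le2$, we obtain $F_{j+1}(w)\le\Theta/4\le(|w|/S_{j+1})^\beta$.
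\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Obtain $H$ from $H_h$ by attaching a pendant special edge of length $1$ to each port: an odd edge into each input, and an even edge out of each output. Extend the routes along these edges. Each now has $L=2\ell^h+2$ special edges with the required parities, and is the unique shortest walk by Lemma~\ref{lem:unique}.

The graph $H_0$ has at most $4BQ^2$ edges, and each level multiplies the number of edges by at most $c^2$. There are $N_h|V_h|\le Q^2B^{2h+1}$ routes. All edges and routes have length at most $4N_h^2$, and $N_h\le Q^2$. Since $Q=c^{4h}$, the stated size bounds and (a) follow.

For (b), restrict the word to each of the $B$ blocks. If a restriction contains the traces of a fraction $F$ of the shapes, then by Lemma~\ref{lem:word} it has length at least $S_hF^{1/\beta}\ge S_hF$. These fractions average at least $1/2$, so the word has length at least $BS_h/2$. Finally, $|\Sigma|=B|\Sigma_h|+2N_h\le3B|\Sigma_h|$.
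\end{proof}

\section{A Group with Rigid Walks}\label{sec:group}

This section proves Lemma~\ref{lem:group} by the test function method of~\cite{BFH26}. We need a group because the same layer is used at different stages of different routes, after different voltages.

Let $p\in[q^{10},2q^{10}]$ be prime. Let $\mathcal A$ be the dual of the space of polynomials $f(y,s)$ of degree at most $8$ over $\mathbb F_p$, where $y$ and $s$ have three coordinates each. The group $\mathbb F_p^3$ acts on $\mathcal A$ by $(y\cdot\psi)(f)=\psi(f(\cdot+y,\cdot))$. Let $\Gamma=\mathbb F_p^3\times\mathcal A$ be the semidirect product,
\[(y,\psi)(y',\psi')=(y+y',\ \psi+y\cdot\psi').\]
Its order is $q^{O(1)}$. Let $\mathrm{ev}_{y,s}\in\mathcal A$ be evaluation at $(y,s)$, and put $\hat s=(s,\mathrm{ev}_{0,s})$. Then
\[(y,\psi)\,\hat s=(y+s,\ \psi+\mathrm{ev}_{y,s}).\]
So a walk moves a \emph{position} $y$ and records the sum of every polynomial over its \emph{moves} $(y,s)$. Let $U$ consist of the elements $\hat s$ with $s=(1,a,0)$, and $U'$ of those with $s=(1,0,b)$, where $1\le a,b\le q$.

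\begin{proof}[Proof of Lemma~\ref{lem:group}]
(a) Lift the positions of the four walks to $\Z^3$, using the integer steps above. Do this so that $R$ and $T$ start together, $R'$ ends where $T$ ends, and $T'$ starts where $R'$ starts. All four have the same first coordinate at each index, and all positions are within $O(Lq)$ of each other.

Suppose $R$ has steps $(1,a,0)$ and $(1,0,b)$, and let $(y^*,s^*)$ be its first or second move. Define
\[\phi(y,s)=\|s-s^*\|_2^2+\big\|2(y-y^*)-(y_1-y^*_1)(2,a,b)\big\|_2^2 .\]
On the $i$-th move of any of the four walks, $\phi$ vanishes if and only if $i$ has the chosen parity and the move equals the $i$-th move of $R$. Let $f$ be the product of the two such polynomials for $R$ and the two for $R'$. It is a nonnegative integer polynomial of degree at most $8$, and it vanishes on all moves of $R$ and $R'$.

The pairs $T,T'$ and $R,R'$ have the same starting elements and the same final elements. Comparing $\mathcal A$-coordinates, the sum of $f$ over the moves of $T$ and $T'$ is $0$ modulo $p$. This sum is nonnegative and is $O(L^9q^8)<p$, so it is $0$. Hence, for each $i$, the $i$-th move of $T$ is that of $R$ or that of $R'$.

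At index $i$, the positions of $R$ and $R'$ differ by a constant vector plus
\[\big(0,\ \lceil i/2\rceil(a-a'),\ \lfloor i/2\rfloor(b-b')\big).\]
Each coordinate is monotone in $i$, so the positions agree on an interval $I$. The walk $T$ can switch between $R$ and $R'$ only at an index in $I$, and within $I$ their moves agree. Therefore $I$ is nonempty, $T$ makes the moves of $R$ up to index $\max I$, and $T$ makes the moves of $R'$ from index $\min I$ on. Since $T_0=R_0$ and $T_L=R'_L$, we get $R_i=T_i=R'_i$ in $\Gamma$ for all $i\in I$. Conversely, $R_i=R'_i$ implies $i\in I$, because the coordinates of the lifted positions differ by less than $p$.

(b) Taking $R'=T'=R$ in (a) shows that a straight walk is the only $\Gamma$-walk between its ends. Also, (a) applies to any two straight walks that meet. Consider three walks that meet pairwise. Name them so that $R,R'$ meet at $i$, $R',R''$ meet at $j$, and $R'',R$ meet at $k$, with $i\le j\le k$. The walk that switches from $R$ to $R'$ to $R''$ to $R$ at these indices must equal $R$. So all three meet at $j$. Consequently, for a fixed member $R$ of the family, the intervals $\meet(R,R')$ intersect pairwise, and therefore have a common index.

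(c) The interval $\meet(R,R')$ contains three consecutive indices. So the walks share an odd step, an even step, and an element at one index.
\end{proof}

\section{Steiner DAG Covers with a Constant Number of DAGs}

Our second bound has a different cause. In a DAG of a cover, a vertex has one place in the topological order, and that place must serve it both as a source and as a target.

\begin{theorem}\label{thm:few}
There is a constant $\delta'>0$ such that for all integers $t,g\ge1$, there are arbitrarily large unweighted digraphs, with $n$ vertices and $m\ge n$ edges, in which every Steiner $(t,g,\mu)$-DAG cover has $\mu\ge m\cdot n^{\delta'/(tg)}$.
\end{theorem}
\begin{proof}
For a large integer $T$, let $\Delta=T^{g+2}$, $r=6t+4$, $n=(2\Delta)^{2r+5}$, and $\lambda=T^{-g/2}/8$. By Lemma~\ref{lem:random}, some $\Delta$ permutations of $n$ points define a digraph $G$ whose random walk is $\lambda$-mixing and in which at least $7n/8$ vertices are $r$-treelike. Removing loops and duplicate arcs changes no distance and leaves $n\le m\le n\Delta$ edges. We keep them for the counting below.

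We show that the DAGs have more than $Tn\Delta/8$ edges in total. This gives $g(m+\mu)>Tm/8$, and proves the theorem because $T=n^{\Omega(1/(tg))}$. Suppose otherwise, and regard the DAGs as disjoint.

\paragraph*{Labels.}
A \emph{test path} is a directed path $(u,a,b,v)$ of $G$ in which $a$ is $r$-treelike. For each, fix a $u$--$v$ path of weight at most $3t$ in one of the DAGs, called its image.

Suppose the images of $(u,a,b,v)$ and $(u',a',b',v')$ share a node. Then $d_G(u,v')+d_G(u',v)\le6t$, so both test paths and both cross paths lie in the tree around $a$. The test paths must intersect. Otherwise an arc of the tree would separate them, and the cross paths would traverse it in opposite directions.

Pairwise intersecting subtrees of a tree have a common vertex. So we can label each node $z$ by a vertex that lies on every test path whose image contains $z$. If $z$ is a vertex of $G$, it may label itself: $d_G(u,z)+d_G(z,v)\le3t$ puts $z$ on the only directed $u$--$v$ walk of the tree.

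The image of $(u,a,b,v)$ has an edge from a label in $\{u,a\}$ to a label in $\{b,v\}$. If the image has no edge labeled $(a,b)$, \emph{charge} the test path to this edge. The two labels of a charged edge determine a path of length $2$ or $3$ in $G$, so an edge is charged at most $2\Delta$ times. In total, at most $Tn\Delta^2/4$ test paths are charged.

\paragraph*{Many paths are charged.}
For each DAG, cut its topological order on $V(G)$ into $T$ consecutive \emph{classes} of equal size. The common refinement of these $g$ partitions has at most $T^g$ \emph{parts}. For an edge of a DAG, at most one class of that DAG contains the two ends of a path through the edge. If the edge is labeled $(a,b)$, it \emph{blocks} this class for $(a,b)$. A part is \emph{free} for $(a,b)$ if it lies in no blocked class. If $u$ and $v$ lie in the same free part, then $(u,a,b,v)$ is charged.

Let $\nu$, $\nu_a^-$ and $\nu_b^+$ be the distributions of the part of a uniform vertex, of a uniform in-neighbor of $a$, and of a uniform out-neighbor of $b$. Mixing gives $\mathbb E_a|\nu_a^-(Y)-\nu(Y)|\le\lambda\sqrt{\nu(Y)}$ for each part $Y$. Hence $\mathbb E_a\|\nu^-_a-\nu\|_1\le\lambda T^{g/2}=1/8$, and likewise for $\nu^+_b$. For a uniform arc $(a,b)$, let
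\[Z=\sum_{Y\text{ free}}\min\{\nu_a^-(Y),\nu_b^+(Y)\}\]
if $a$ is $r$-treelike, and $Z=0$ otherwise. The arcs with treelike tails have at most $Tn\Delta/8$ blocked classes in total, each of density $1/T$. Thus non-treelike tails, blocked classes, and the two $\ell_1$ errors each reduce $\mathbb EZ$ by at most $1/8$, and $\mathbb EZ\ge1/2$. By the Cauchy--Schwarz inequality, the number of charged test paths is at least
\[n\Delta^3\cdot\mathbb E[Z^2]/T^g\ge T^2n\Delta^2/4,\]
a contradiction.
\end{proof}

\section{Discussion and Open Problems}

For general digraphs and constant stretch, covers of almost-linear size require both approximation and an unbounded number of DAGs. By~\cite{HJS26}, these two concessions suffice for polynomial weights. Several quantitative questions remain.

\begin{enumerate}
\item \textbf{The exponent.} For sparse graphs, the optimal total size of an exact cover lies between $\Omega(n^{1+\delta})$ and $\tilde O(n^{4/3})$. A substantial value of $\delta$ would seem to require a much smaller outer graph in Section~\ref{sec:skeleton}.

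\item \textbf{Unweighted graphs.} Lemma~\ref{lem:sketch} needs weights of large polynomial size. Does Theorem~\ref{thm:exact} hold for unit weights?

\item \textbf{Stretch with two DAGs.} Theorem~\ref{thm:few} leaves room for two DAGs with stretch $t$ and $m\cdot n^{O(1/t)}$ edges. Does every digraph have such a cover?
\end{enumerate}

\appendix
\section{The Steiner upper bounds in Table~\ref{tab}}\label{app}

These bounds follow from known tools, and we include them for comparison.

\paragraph*{From emulators to covers.}
An acyclic emulator $D$ of stretch $t$ gives a Steiner $(t,2k,O(kn^{1/k}|D|))$-DAG cover for every integer $k\ge1$. Let $T=\lceil n^{1/k}\rceil$, and name the vertices by distinct strings in $\{1,\dots,T\}^k$. We build one DAG for each coordinate and each of the two monotone orders of its values. Let $V_1,\dots,V_T$ be the resulting classes, and take one copy of $D$ for each. Add zero-weight edges from each $v\in V_i$ to its source in copy $i$, and to $v$ from its sinks in the copies $j<i$.

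The order $V_1$, copy $1$, $V_2$, copy $2$, and so on shows that this digraph is acyclic. By the triangle inequality, it underestimates no distance. Two distinct vertices differ in some coordinate, so every ordered pair is served by one of the $2k$ DAGs.

\paragraph*{Approximate distances.}
By~\cite[Theorem 1.1]{HJS26}, for weights in $\{0,\dots,\mathrm{poly}(n)\}$ and $\eps\ge1/\polylog(n)$, there is a DAG projection, and hence an acyclic emulator, of stretch $1+\eps$ and size $m^{1+o(1)}$. Apply the conversion with $k=\lceil\log n\rceil$ or $k=\lfloor g/2\rfloor$.

\paragraph*{Exact distances.}
Let $b=\lceil(n^2/m)^{1/3}\rceil$, and fix a shortest path for each reachable pair. As in~\cite{UY91}, a random set of $\tilde O(n/b)$ vertices hits, with high probability, the first $b$ and the last $b$ vertices of every such path with more than $2b$ edges. Take $2b+2$ layers, each a copy of $V(G)$. Join consecutive layers by copies of all edges, and by zero-weight edges between copies of the same vertex. Between the two middle layers, also join each reachable pair of sampled vertices by an edge whose weight is their distance. This is an exact acyclic emulator of size $O(bm)+\tilde O(n^2/b^2)=\tilde O((nm)^{2/3})$. Apply the conversion with $k=\lceil\log n\rceil$.

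\end{document}
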